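\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{eg*}{Example}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\begin{abstract}
We prove that every irreducible component of the nullcone of a classical group,
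acting on any number of vectors and covectors, has a log-concave $h$-vector.
The same holds for ladder versions of these nullcones and, more generally, for
rings of invariants of acyclic quivers with quadratic relations among their
outputs, under natural hypotheses. The proof expresses the $h$-vector as a
sequence of Chern numbers of a globally generated vector bundle.
\end{abstract}

\title[Log-concavity for nullcones and isotropic ladders]{The $h$-vectors of
classical nullcones and isotropic ladder varieties are log-concave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\begin{dfn}
Let $R$ be a standard graded algebra of Krull dimension $d$, with Hilbert series
$(h_0+h_1t+\dots+h_st^s)/(1-t)^d$. We call $(h_0,\dots,h_s)$ the
\emph{$h$-vector} of $R$. It is \emph{log-concave} if
$h_k^2\ge h_{k-1}h_{k+1}$ for $0<k<s$.
\end{dfn}

In his survey \cite{Stanley}, Stanley proposed the following, allowing that a
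Gorenstein hypothesis might be needed.

\begin{cnj}\label{cnj:Stanley}
Every standard graded Cohen--Macaulay domain has a log-concave $h$-vector.
\end{cnj}

In this generality the conjecture is false \cite{NR}. Even unimodality fails,
for smooth toric varieties by Ferroni \cite{Ferroni} and for Gorenstein domains
by Hibi and Miyashita \cite{HM}. What remains is to decide the conjecture for
the classical families of Cohen--Macaulay domains. Conca and Herzog predicted
that it holds for determinantal and ladder determinantal rings, see
\cite{CH,Rubey}. Rubey \cite{Rubey} proved this for the $2\times2$ minors of a
ladder by means of an injection, and Alexandersson and Jal \cite{AJ} obtained
ultra-log-concavity for the corresponding rook numbers. Lefschetz theorems give
unimodality for certain Gorenstein rings \cite{AKOPP}, but they do not give
log-concavity.

These results on minors concern rank conditions alone. Classical invariant
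theory also imposes isotropy conditions. The nullcones of the groups $\GL_n$,
$\mathrm O_n$ and $\mathrm{Sp}_n$ are given by the matrix equations
\[
 X\tp X'=0,\qquad X\tp X=0,\qquad X\tp JX=0,
\]
where $J$ is a symplectic form; see \cite{KS,HJPS}. The components of the first
are the varieties of complexes of length two \cite{DS}. We prove
Conjecture~\ref{cnj:Stanley} for all components of all these nullcones, in every
size and rank. We also allow the isotropy conditions to be combined with the
rank conditions of a one-sided ladder, or to be spread over a quiver, see
Corollary~\ref{cor:varieties}. All of this follows from one statement about
rings of invariants, Theorem~\ref{thm:main}. The method does not reach
two-sided ladders or complexes of length at least three, and we make no claim
about them.

The proof starts from the Molien--Weyl integral for the Hilbert series. One
fractional linear substitution turns both the linear maps and the quadratic
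relations of a quiver into linear factors, and the integral becomes a Chern
number. In the simplest case the substitution gives Euler's transformation of
the hypergeometric series. It is also close in spirit to the passage from Euler
characteristics to Chern numbers in the work of Berget, Eur, Spink and Tseng
\cite{BEST}. We then deduce log-concavity from the Khovanskii--Teissier
inequality, following the strategy of Huh \cite{Huh}. We work over $\C$
throughout.

\section{Isotropic ladders and quivers with quadratic relations}\label{s:defs}

We begin with the varieties. All of them are affine cones with their reduced
structure, and all matrix entries have degree one.

\begin{dfn}\label{dfn:ladder}
Fix integers $a_v,b_v,r_v\ge0$ for $1\le v\le m$, with $n=b_m\ge1$. A
\emph{ladder matrix} is an array $X=(X_{wv})_{1\le v\le w\le m}$ of blocks
$X_{wv}\in\Mat_{b_w\times a_v}$. Let $X^{(v)}$ be the rectangular matrix formed
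by the block rows $v,\dots,m$ and the block columns $1,\dots,v$. Write
$\bar X=X^{(m)}$ for the last block row. We consider the following varieties.
\begin{itemize}
\item[(L)] The variety $L$ of ladder matrices with $\rk X^{(v)}\le r_v$ for all
$v$.
\item[(O)] The variety of all $X\in L$ with $\bar X\tp\bar X=0$.
\item[(Sp)] The variety of all $X\in L$ with $\bar X\tp J\bar X=0$, where $J$
is an invertible skew-symmetric $n\times n$ matrix.
\item[(GL)] The variety of all $(X,X')\in L\times L'$ with $\bar X\tp\bar X'=0$,
where $L'$ is a second variety of type (L) with the same $n$.
\end{itemize}
Those of the last three types are called \emph{isotropic ladder varieties}.
\end{dfn}

The varieties of type (L) are the one-sided mixed ladder determinantal
varieties of \cite{GM}. For $m=1$, the other three types are the nullcones of
the introduction and their subvarieties of bounded rank.

\begin{dfn}\label{dfn:squarezero}
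Consider a finite quiver whose vertices have levels $0$, $1$ or $2$, and whose
arrows raise the level by one. Place a space $V_i=\C^{n_i}$ at each vertex $i$.
For a representation $F=(F_\alpha)$ on these spaces put
\[
 \operatorname{in}_i(F)=\rk\Bigl(\bigoplus_{\alpha:j\to i}V_j\to V_i\Bigr),
 \qquad
 \operatorname{out}_i(F)=\rk\Bigl(V_i\to\bigoplus_{\alpha:i\to j}V_j\Bigr).
\]
A \emph{square-zero variety} is the set of all $F$ such that every composite of
two arrows is zero and these ranks satisfy given upper bounds.
\end{dfn}

These are representation varieties of algebras with radical square zero, as
studied by Kinser and L\H{o}rincz \cite{KL}. We now introduce the rings that
will let us treat all of these varieties at once.

\begin{dfn}\label{dfn:datum}
A \emph{datum} consists of
\begin{itemize}
\item a finite quiver with vertices $1,\dots,m$, in which every arrow $v\to w$
has $v<w$;
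\item integers $r_v,a_v,b_v\ge0$ for each vertex $v$, called its rank and its
numbers of inputs and outputs;
\item a finite list of \emph{relations} $(v,w,J)$ with
$J\in\Mat_{b_v\times b_w}$, where for $v=w$ the matrix $J$ is specified to be
symmetric or skew-symmetric.
\end{itemize}
Take matrices of indeterminates $A_v$ of size $r_v\times a_v$ and $B_v$ of size
$b_v\times r_v$ for each vertex, and $M_e$ of size $r_w\times r_v$ for each
arrow $e:v\to w$. The \emph{equations} of the datum are the entries
$(B_v\tp JB_w)_{ij}$ of its relations. We take all pairs $(i,j)$ if $v\ne w$,
the pairs $i\le j$ for a symmetric relation, and the pairs $i<j$ for a
skew-symmetric one.

Let $S$ be the polynomial ring $\C[A,M,B]$ modulo the equations. The group
$G=\prod_v\GL_{r_v}$ acts by
\[
 A_v\mapsto g_vA_v,\qquad M_e\mapsto g_wM_eg_v^{-1},\qquad
 B_v\mapsto B_vg_v^{-1}.
\]
The \emph{ring of the datum} is $R=S^G$, graded by the total degree in the
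entries of the $A_v$.
\end{dfn}

The ring $R$ is generated by the entries of the \emph{path matrices}
\begin{equation}\label{eq:paths}
 B_wM_{e_l}\cdots M_{e_1}A_v,
\end{equation}
where $e_1,\dots,e_l$ is a directed path from $v$ to $w$ and $l\ge0$. To see
this, apply the first fundamental theorem for vectors and covectors \cite{Weyl}
at one vertex after another, and use that taking invariants preserves
surjections. In particular, $R$ is standard graded.

\begin{dfn}\label{dfn:admissible}
Define $\kappa_v$ as a sum over the relations. A relation $(v,w,J)$ with
$v\ne w$ contributes $r_w$ to $\kappa_v$ and $r_v$ to $\kappa_w$. A relation
$(v,v,J)$ contributes $r_v+1$ to $\kappa_v$ if it is symmetric, and $r_v-1$ if
it is skew-symmetric. Put
\[
 p_v=a_v+\sum_{e:w\to v}r_w-r_v,\qquad
 q_v=b_v+\sum_{e:v\to w}r_w-r_v-\kappa_v.
\]
The datum is \emph{admissible} if its equations form a regular sequence and
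$p_v,q_v\ge0$ for all $v$.
\end{dfn}

A vertex may take part in any number of relations, and these may join the
vertices in any pattern.

\section{A geometric interpretation of the $h$-vector}\label{s:formula}

Fix an admissible datum. We build a tower of Grassmann bundles, starting from
a point $Z_0$. Once $Z_{v-1}$ and the bundles $\cQ_1,\dots,\cQ_{v-1}$ on it are
defined, put
\[
 \cE_v=\cO^{\oplus a_v}\oplus\bigoplus_{e:w\to v}\cQ_w .
\]
This bundle has rank $r_v+p_v$. Let $Z_v\to Z_{v-1}$ be the Grassmann bundle of
its quotients of rank $r_v$, and let $\cQ_v$ be the universal quotient. We omit
pullbacks from the notation. Then $Z=Z_m$ is a smooth irreducible projective
variety of dimension $\sum_vr_vp_v$. By induction, every $\cQ_v$ is globally
generated.

Introduce variables $u_{vi}$ for $1\le i\le r_v$, and define
\begin{equation}\label{eq:F}
 \Psi(u;x,y)=\prod_{v,i}(u_{vi}+x)^{p_v}(u_{vi}+y)^{q_v}
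 \prod_{\mathrm{eq}}(u_{vi}+u_{wj}+x+y).
\end{equation}
Here and below, $\prod_{\mathrm{eq}}$ has one factor for each equation
$(B_v\tp JB_w)_{ij}$. For each $v$, the polynomial $\Psi$ is symmetric in
$u_{v1},\dots,u_{vr_v}$. We may therefore substitute the Chern roots of $\cQ_v$
for these variables.

\begin{thm}\label{thm:formula}
Let $R$ be the ring of an admissible datum with $\nu$ indeterminates and $c$
equations, and put $d=\nu-c-\dim G$. Then
\[
 \sum_{k\ge0}\dim R_k\,t^k=\frac1{(1-t)^d}\int_Z\Psi(u;t,1).
\]
\end{thm}

\begin{proof}
It suffices to prove the identity for real $t$ with $0<t<1$. Denote its left
side by $H(t)$, and choose radii $t<\rho_1<\dots<\rho_m<1$.

\medskip
\emph{Step 1. The Molien--Weyl integral.}
Let $z_{vi}$ be the coordinates on the diagonal torus of $G$, and let $t$ record
the degree. The entries of $A_v$ have weights $t/z_{vi}$, those of $B_v$ have
weights $z_{vi}$, and those of $M_e$ for $e:v\to w$ have weights
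$z_{vi}/z_{wj}$. The equation $(B_v\tp JB_w)_{ij}$ has weight $z_{vi}z_{wj}$.
Since the equations form a regular sequence, the character of $S$ is
\[
 \chi(z,t)=
 \frac{\prod_{\mathrm{eq}}(1-z_{vi}z_{wj})}
 {\prod_{v,i}(1-t/z_{vi})^{a_v}(1-z_{vi})^{b_v}
  \prod_{e:v\to w}\prod_{i,j}(1-z_{vi}/z_{wj})}.
\]
If $|z_{vi}|=\rho_v$ for all $v$ and $i$, then all weights have modulus less
than one. So the series defining the character converges absolutely and
uniformly there.

Average the character over the elements $(\rho_vg_v)_v$ of $G$ with all $g_v$
unitary. This projects onto $S^G$, on which the scalars $\rho_v$ act trivially.
By Weyl's integration formula,
\begin{equation}\label{eq:molien}
 H(t)=\oint\chi(z,t)\prod_v\Biggl(\frac1{r_v!}
 \prod_{i\ne j}\Bigl(1-\frac{z_{vi}}{z_{vj}}\Bigr)
 \prod_i\frac{dz_{vi}}{2\pi\sqrt{-1}\,z_{vi}}\Biggr),
\end{equation}
where $z_{vi}$ runs counterclockwise along the circle of radius $\rho_v$.

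\medskip
\emph{Step 2. The substitution.}
In every variable put
\[
 z=\frac{u+t}{u+1},\qquad\text{that is,}\qquad u=\frac{z-t}{1-z}.
\]
The map $z\mapsto u$ is holomorphic and injective on the unit disc, and it
sends $t$ to $0$. Hence the new contours $\gamma_1,\dots,\gamma_m$ are
counterclockwise circles enclosing $0$, and each lies inside the next. For any
two of the variables, equal or not, we have
\begin{gather*}
 1-z=\frac{1-t}{u+1},\qquad
 1-\frac tz=\frac{(1-t)u}{u+t},\qquad
 \frac{dz}z=\frac{(1-t)\,du}{(u+t)(u+1)},\\
 1-\frac z{z'}=\frac{(1-t)(u'-u)}{(u+1)(u'+t)},\qquad
 1-zz'=\frac{(1-t)(u+u'+t+1)}{(u+1)(u'+1)}.
\end{gather*}

We collect factors in \eqref{eq:molien}. Each indeterminate contributes
$(1-t)^{-1}$. Each equation, each root of $G$ and each differential contributes
$1-t$. The total is $(1-t)^{-d}$.

The factor $u_{vi}+t$ receives the exponent $a_v$ from the inputs, $r_w$ from
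each arrow $w\to v$, $-(r_v-1)$ from the roots and $-1$ from the differential.
The sum is $p_v$.

The factor $u_{vi}+1$ receives the exponent $b_v$ from the outputs, $r_w$ from
each arrow $v\to w$, and $-r_v$ from the roots and the differential together.
It also receives $-\kappa_v$ from the equations, because $z_{vi}$ occurs
$\kappa_v$ times in their weights if $z_{vi}^2$ is counted twice. The sum is
$q_v$.

Let $\varepsilon_{v1},\dots,\varepsilon_{v,r_v+p_v}$ be the list consisting of
$a_v$ zeros and, for each arrow $w\to v$, the variables
$u_{w1},\dots,u_{wr_w}$. We have shown that
\begin{equation}\label{eq:uform}
 (1-t)^dH(t)=\oint\Psi(u;t,1)\prod_v\Biggl(\frac1{r_v!}\,
 \frac{\prod_{i\ne j}(u_{vi}-u_{vj})}{\prod_{i,l}(u_{vi}-\varepsilon_{vl})}
 \prod_i\frac{du_{vi}}{2\pi\sqrt{-1}}\Biggr).
\end{equation}

\medskip
\emph{Step 3. Residues.}
Let $f$ be a symmetric polynomial in $r$ variables, and let $\gamma$ be a
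circle enclosing distinct points $\varepsilon_1,\dots,\varepsilon_{r+p}$. Then
\begin{equation}\label{eq:gysin}
 \frac1{r!}\oint_{\gamma^r}f(u)\,
 \frac{\prod_{i\ne j}(u_i-u_j)}{\prod_{i,l}(u_i-\varepsilon_l)}
 \prod_i\frac{du_i}{2\pi\sqrt{-1}}
 =\sum_{|I|=r}\frac{f(\varepsilon_I)}
 {\prod_{i\in I,\,l\notin I}(\varepsilon_i-\varepsilon_l)}.
\end{equation}
Indeed, a residue vanishes unless the $u_i$ are placed at distinct poles, and
each set $I$ of poles occurs $r!$ times. The right side is a symmetric
polynomial in the $\varepsilon_l$, so the identity extends by continuity to
points that coincide.

If the $\varepsilon_l$ are the Chern roots of a bundle $\cE$, this polynomial is
the pushforward of $f(\cQ)$ from the Grassmann bundle of rank $r$ quotients
$\cQ$ of $\cE$. This is the classical Gysin formula, see \cite[Chapter~4]{FP}.

Now evaluate \eqref{eq:uform} in the order $v=m,m-1,\dots,1$. When the turn of
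$v$ comes, the variables $u_{vi}$ occur only in the $v$th bracket and in a
polynomial that is symmetric in each group of variables. All the points
$\varepsilon_{vl}$ lie inside $\gamma_v$, and they correspond to the Chern
roots of $\cE_v$. By \eqref{eq:gysin}, this integration is the pushforward
along $Z_v\to Z_{v-1}$. The composite of these pushforwards is $\int_Z$.
\end{proof}

\begin{eg*}
Take one vertex with $r=2$ and $a=b=4$, and one nondegenerate skew-symmetric
relation. We shall see that $R$ is the coordinate ring of the nullcone of
$\mathrm{Sp}_4$ on four vectors. Here $p=2$, $q=1$ and $d=11$, and $Z$ is the
Grassmannian of planes in $\C^4$. The Chern classes of $\cQ$ satisfy
$\int c_1^4=2$ and $\int c_1^2c_2=\int c_2^2=1$. Hence the numerator is
\[
 \int_Z(t^2+tc_1+c_2)^2(1+c_1+c_2)(1+t+c_1)=1+5t+9t^2+5t^3.
\]
\end{eg*}

\section{Log-concavity of the $h$-vector}\label{s:main}

\begin{thm}\label{thm:main}
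The ring of an admissible datum has Krull dimension $d$, and its $h$-vector is
the sequence of coefficients of $\int_Z\Psi(u;t,1)$. This sequence is
nonnegative and log-concave.
\end{thm}

\begin{cor}\label{cor:varieties}
Let $Y$ be an irreducible component of one of the varieties in
Definitions~\ref{dfn:ladder} and~\ref{dfn:squarezero}. Then $\C[Y]$ is a
Cohen--Macaulay domain whose $h$-vector is log-concave and unimodal.

In particular, this holds for every component of the nullcone of $\GL_n$,
$\mathrm{SL}_n$, $\mathrm O_n$, $\mathrm{SO}_n$ or $\mathrm{Sp}_n$ on any
number of vectors and covectors, and for every variety of complexes of length
two.
\end{cor}

The case with no isotropy condition gives the prediction of Conca and Herzog
for one-sided ladders, with minors of arbitrary and mixed sizes.

Two facts are needed for the proofs. In Section~\ref{s:chern} we show that the
coefficients of $\int_Z\Psi(u;t,1)$ are nonnegative and log-concave. In
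Section~\ref{s:data} we show that each $\C[Y]$ has the Hilbert series of the
ring of an admissible datum.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:chern}, the numerator in Theorem~\ref{thm:formula} has
nonnegative, log-concave coefficients. Its constant term is $\dim R_0=1$, so it
does not vanish at $t=1$. Therefore the Hilbert series has a pole of order
exactly $d$ at $t=1$. Thus $\dim R=d$, and the numerator gives the $h$-vector.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:varieties}]
By Proposition~\ref{prop:data} and Theorem~\ref{thm:main}, the ring $\C[Y]$ is
Cohen--Macaulay and has a log-concave $h$-vector. This $h$-vector is the
Hilbert function of a standard graded Artinian reduction. So it has no internal
zeros, and it is unimodal.

By the first fundamental theorems \cite{Weyl}, the nullcones are varieties of
types (GL), (O) and (Sp) with $m=1$. For $\mathrm{SL}_n$ the determinants add
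the bounds $\rk X,\rk X'\le n-1$. For $\mathrm{SO}_n$ they add no condition.
The varieties of complexes of length two are of type (GL) with $m=1$.
\end{proof}

\begin{rem*}
The last identity of Step~2 is what makes the relations tractable: a quadratic
equation among the outputs becomes a linear form with nonnegative coefficients.
A complex of length three would also require equations among the inputs. These
have weights $t^2/(zz')$ and produce the factors $(1+t)uu'+t(u+u')$, to which
the argument of the next section does not apply.
\end{rem*}

\section{The Chern numbers are log-concave}\label{s:chern}

Put $s=\sum_vr_vq_v+c$. The polynomial $\Psi$ is homogeneous of degree
$\dim Z+s$ in $u$, $x$ and $y$ together, so we can write
\[
 \int_Z\Psi(u;x,y)=\sum_{k=0}^sh_kx^ky^{s-k}.
\]

\begin{lem}\label{lem:chern}
The sequence $h_0,\dots,h_s$ is nonnegative and log-concave.
\end{lem}

Much more general inequalities for Chern classes of positive bundles are due to
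Ross and Toma \cite{RT}. We need only the Khovanskii--Teissier inequality
\cite[Section~1.6]{Laz}: if $D_1,\dots,D_l$ are nef divisor classes on an
irreducible projective variety of dimension $l\ge2$, then
\begin{equation}\label{eq:KT}
 (D_1D_2D_3\cdots D_l)^2\ge(D_1^2D_3\cdots D_l)\,(D_2^2D_3\cdots D_l).
\end{equation}

\begin{proof}
Let $\cN$ be the bundle on $Z$ with one summand for each relation $(v,w,J)$.
This summand is $\cQ_v\otimes\cQ_w$ if $v\ne w$, it is $\Sym^2\cQ_v$ for a
symmetric relation, and it is $\bigwedge^2\cQ_v$ for a skew-symmetric one. On
$T=Z\times\PP^s\times\PP^s$, with hyperplane classes $\xi$ and $\eta$, consider
\[
 \cF=\bigoplus_v\cQ_v(1,0)^{\oplus p_v}\ \oplus\
     \bigoplus_v\cQ_v(0,1)^{\oplus q_v}\ \oplus\ \cN(1,1).
\]
This bundle is globally generated and has rank $\dim Z+s$. By \eqref{eq:F},
its top Chern class is $\Psi(u;\xi,\eta)$. Hence
\[
 h_k=\int_Tc_{\mathrm{top}}(\cF)\,\xi^{s-k}\eta^k .
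\]

Choose a surjection $\C^{N+1}\otimes\cO_T\to\cF$ with $N\ge\rk\cF$. Let
$\Gamma\subset T\times\PP^N$ be the bundle of lines in its kernel. As a
projective bundle over $T$, the variety $\Gamma$ is smooth and irreducible, and
its dimension is $\dim T+N-\rk\cF=s+N$. It is also the zero scheme of the
tautological section of $\cF\boxtimes\cO_{\PP^N}(1)$, and its codimension is
$\rk\cF$. So its class is the top Chern class of that bundle.

Let $\zeta$ be the hyperplane class of $\PP^N$. Since $\zeta^{N+1}=0$, we have
$[\Gamma]\,\zeta^N=c_{\mathrm{top}}(\cF)\,\zeta^N$, and therefore
\[
 h_k=\int_\Gamma\xi^{s-k}\eta^k\zeta^N .
\]
The classes $\xi$, $\eta$ and $\zeta$ are nef on $\Gamma$, so $h_k\ge0$. For
$0<k<s$, apply \eqref{eq:KT} with $D_1=\xi$, $D_2=\eta$ and
$D_3\cdots D_l=\xi^{s-k-1}\eta^{k-1}\zeta^N$. This gives
$h_k^2\ge h_{k-1}h_{k+1}$.
\end{proof}

\section{The varieties come from admissible data}\label{s:data}

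\begin{prop}\label{prop:data}
Let $Y$ be as in Corollary~\ref{cor:varieties}. Then $\C[Y]$ is normal and
Cohen--Macaulay, and it has the same Hilbert series as the ring of some
admissible datum.
\end{prop}

We use two known theorems.
\begin{itemize}
\item (Kempf \cite{Kempf}.) Let $V$ be a representation of a connected
reductive group, and let $\Omega$ be a flag variety of that group. Let $\cW$ be
a completely reducible homogeneous subbundle of $\Omega\times V$, and let
$C\subset V$ be the image of its total space. If $\cW\to C$ is birational, then
$C$ is normal and has rational singularities. Consequently
$\C[C]=\bigoplus_kH^0(\Omega,\Sym^k\cW^*)$, and the bundles $\Sym^k\cW^*$ have
no higher cohomology.
\item (Boutot \cite{Boutot}.) The quotient of an affine variety with rational
singularities by a reductive group has rational singularities. In particular,
it is normal and Cohen--Macaulay.
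\end{itemize}
The next lemma is well known, compare \cite{KS,HJPS}. We include the short
proof.

\begin{lem}\label{lem:cones}
Let $B$ and $B'$ be matrices of indeterminates of sizes $n\times r$ and
$n\times r'$. Consider the equations
\begin{itemize}
\item $B\tp B'=0$, where $r+r'\le n$; or
\item $B\tp B=0$, where $2r<n$; or
\item $B\tp JB=0$, where $J$ is invertible and skew-symmetric and $2r\le n$,
\end{itemize}
listed as in Definition~\ref{dfn:datum}. In each case they form a regular
sequence and generate a prime ideal, and their zero set $C$ has rational
singularities.
\end{lem}

\begin{proof}
In the last two cases, let $\Omega$ be the Grassmannian of isotropic subspaces
of dimension $r$, with tautological subbundle $\cU$, and put
$\cW=\Hom(\C^r,\cU)$. In the first case, let $\Omega$ be the variety of pairs of
mutually orthogonal subspaces of dimensions $r$ and $r'$, and put
$\cW=\Hom(\C^r,\cU)\oplus\Hom(\C^{r'},\cU')$. Then $\Omega$ is a flag variety
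of $\mathrm{SO}_n$, $\mathrm{Sp}_n$ or $\GL_n$, and $\cW$ is completely
reducible.

The column spaces of any point of $C$ can be enlarged to give a point of
$\Omega$. So $C$ is the image of $\cW$, and it is irreducible. The map
$\cW\to C$ is an isomorphism over the locus where the matrices have full column
rank. Thus Kempf's theorem applies.

On that locus the differentials of the equations are linearly independent.
Indeed, if $B$ is injective and $J$ is invertible, then $B\tp J\dot B$ ranges
over all matrices as $\dot B$ varies. Hence the equations define a generically
reduced complete intersection. A complete intersection has no embedded primes,
so it is reduced.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:data}]
Replace each rank bound by the value of that rank at a general point of $Y$.
This gives a variety $Y_0$ of the same kind. It contains $Y$ and lies in the
original variety, so $Y$ is a component of $Y_0$. From now on the rank bounds
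are those of $Y_0$. They are attained simultaneously at one point.

In the first two cases below we construct a datum with three properties.
\begin{enumerate}
\item We have $p_v,q_v\ge0$ for all $v$.
\item Each vertex occurs in at most one relation, and each relation is as in
Lemma~\ref{lem:cones}.
\item The path matrices \eqref{eq:paths} map $\Spec S$ onto $Y_0$.
\end{enumerate}
By (1), (2) and Lemma~\ref{lem:cones}, such a datum is admissible. Moreover,
$\Spec S$ is the product of an affine space and cones as in the lemma, so it is
integral and has rational singularities. By Boutot's theorem, $R$ is a normal
Cohen--Macaulay domain. It is generated by the entries of the path matrices, so
(3) gives $R\cong\C[Y_0]$ as graded rings. In particular $Y_0$ is irreducible
and equals $Y$, which proves the proposition in these cases.

\subsection*{Case 1: ladders, except type (O) with $n=2r_m$}
Take the quiver $1\to2\to\dots\to m$ with the given $a_v$, $b_v$ and $r_v$, and
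write $M_v$ for the matrix on the arrow $v\to v+1$. For type (O) add the
relation $(m,m,I_n)$, and for type (Sp) add $(m,m,J)$. For type (GL), take the
disjoint union of the quivers of $L$ and $L'$, with last vertices $m$ and $m'$,
and add the relation $(m,m',I_n)$.

Removing the last block column of $X^{(v)}$ leaves a submatrix of $X^{(v-1)}$.
Removing its first block row leaves a submatrix of $X^{(v+1)}$. With $r_0=0$,
it follows that
\[
 p_v=a_v+r_{v-1}-r_v\ge0,\qquad
 q_v=b_v+r_{v+1}-r_v\ge0\quad\text{for }v<m.
\]
For the types (L), (O), (Sp) and (GL), the number $q_m$ equals
\[
 n-r_m,\qquad n-2r_m-1,\qquad n-2r_m+1,\qquad n-r_m-r_{m'},
\]
respectively. An isotropic subspace of $\C^n$ has dimension at most $n/2$, and
the dimensions of two orthogonal subspaces add up to at most $n$. Since we have
excluded $n=2r_m$ in type (O), properties (1) and (2) follow.

The path matrices form the ladder matrix with blocks
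$X_{wv}=B_wM_{w-1}\cdots M_vA_v$. Then $X^{(v)}$ factors through $\C^{r_v}$, and
the columns of $\bar X$ lie in the column space of $B_m$. So the image of
$\Spec S$ lies in $Y_0$.

Conversely, let $X$ be a ladder matrix of a point of $Y_0$. Let
$U_v\subset\bigoplus_{w\ge v}\C^{b_w}$ be the column space of $X^{(v)}$. Let
$A_v:\C^{a_v}\to U_v$ be the last block column of $X^{(v)}$, let
$B_v:U_v\to\C^{b_v}$ be the projection to the first block, and let
$M_v:U_v\to U_{v+1}$ delete the first block. The path matrices of these maps
are the blocks of $X$. Identify $U_v$ with a direct summand of $\C^{r_v}$ and
extend the maps by zero. The column space of $B_m$ is then that of $\bar X$, so
the equations hold. This proves (3).

\subsection*{Case 2: square-zero varieties}
Write $\operatorname{in}_i$ and $\operatorname{out}_i$ for the ranks at a
general point of $Y$. The datum has the following vertices.
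\[
\begin{array}{l|c|ccc}
 \text{for each} & \text{vertex} & a & r & b\\ \hline
 i\text{ of level }0 & i   & n_i & \operatorname{out}_i & 0\\
 l\text{ of level }2 & l   & n_l & \operatorname{in}_l  & 0\\
 j\text{ of level }1 & j^- & 0   & \operatorname{in}_j  & n_j\\
 j\text{ of level }1 & j^+ & 0   & \operatorname{out}_j & n_j
\end{array}
\]
Each arrow $\alpha:i\to j$ gives an arrow $i\to j^-$, and each arrow
$\beta:j\to l$ gives an arrow $l\to j^+$. The relations are
$(j^-,j^+,I_{n_j})$. The conditions $p,q\ge0$ at the vertices $i$ and $j^-$
read
\[
 \operatorname{out}_i\le n_i,\quad
 \operatorname{out}_i\le\sum_{\alpha:i\to j}\operatorname{in}_j,\quad
 \operatorname{in}_j\le\sum_{\alpha:i\to j}\operatorname{out}_i,\quad
 \operatorname{in}_j+\operatorname{out}_j\le n_j .
\]
They hold for every representation in which composites vanish. The conditions
at $l$ and $j^+$ follow by transposition. This gives (1) and (2).

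The path matrices correspond to the arrows of the original quiver. Put
\[
 F_\alpha=B_{j^-}M_\alpha A_i,\qquad F_\beta=(B_{j^+}M_\beta A_l)\tp .
\]
The equations give $F_\beta F_\alpha=0$, and the rank bounds hold because of the
factorizations. So the image of $\Spec S$ lies in $Y_0$.

Conversely, let $F\in Y_0$. Choose $A_i$ whose kernel is the common kernel of
the maps leaving $i$. Choose $B_{j^-}$ whose image is the sum of the images of
the maps entering $j$. Then each $F_\alpha$ factors as displayed. Do the same
for the transposes of the $F_\beta$. The vanishing of all composites at $j$
says that $B_{j^-}\tp B_{j^+}=0$. This proves (3).

\subsection*{Case 3: type (O) with $n=2r_m$}
Write $r=r_m\ge1$. The maximal isotropic subspaces of $\C^{2r}$ form two
families. For each family $\Omega$, let $C_\Omega$ be the cone of all
$2r\times r$ matrices whose column space lies in a member of $\Omega$. It is
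the birational image of $\Hom(\C^r,\cU)$, so Kempf's theorem applies to it.

The proof of (3) in Case~1 remains valid. It shows that $Y_0$ is the union of
the images of the two irreducible, closed, $G$-stable sets defined by
$B_m\in C_\Omega$. These images are closed, because the path matrices generate
the invariants. So $Y$ is one of them, and
\begin{equation}\label{eq:component}
 \C[Y]\cong\bigl(\C[A,M,B_1,\dots,B_{m-1}]\otimes\C[C_\Omega]\bigr)^G .
\end{equation}
By Boutot's theorem, this ring is normal and Cohen--Macaulay.

Let $\Omega'$ be the variety of isotropic subspaces of dimension $r-1$ in the
coordinate hyperplane $\C^{2r-1}$, with tautological subbundle $\cU'$. No member
of $\Omega$ lies in this hyperplane, and each member of $\Omega'$ lies in
exactly one member of $\Omega$. So intersection with the hyperplane is an
isomorphism $\Omega\cong\Omega'$. The last coordinate gives an exact sequence
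\[
 0\to\cU'\to\cU\to\cO\to0.
\]
Let $C'$ be the cone of isotropic $(2r-1)\times r$ matrices. It is the
birational image of $\Hom(\C^r,\cU')$. By Kempf's theorem, the
$\GL_r$-characters of the graded pieces of $\C[C_\Omega]$ and $\C[C']$ are
equivariant Euler characteristics on $\Omega$. These are additive in exact
sequences, so
\[
 \C[C_\Omega]\cong\C[\Mat_{1\times r}]\otimes\C[C']
 \qquad\text{as $\GL_r$-modules.}
\]
By Case~1, $\C[C']$ is the ring of the datum with one vertex of rank $r-1$,
with $r$ inputs and $2r-1$ outputs, and with the relation $I_{2r-1}$. This
identification respects the action of $\GL_r$ on the inputs.

Substitute this into \eqref{eq:component}. We find that $\C[Y]$ has the same
Hilbert series as the ring of the following datum. Extend the quiver of Case~1
by an arrow $m\to m+1$, put
\[
 b_m=1,\qquad a_{m+1}=0,\qquad r_{m+1}=r-1,\qquad b_{m+1}=2r-1,
\]
and impose the single relation $(m+1,m+1,I_{2r-1})$. Its equations form a
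regular sequence by Lemma~\ref{lem:cones}. We have $q_m=0$, $p_{m+1}=1$ and
$q_{m+1}=0$, and the remaining numbers $p_v$ and $q_v$ are those of Case~1. So
this datum is admissible.
\end{proof}

\end{document}
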